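\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\HH}{\mathbf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Mp}{M_{\mathrm{par}}}
\DeclareMathOperator{\ord}{ord}

\title{Nahm transform and parabolic minimal Laplace transform in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
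\tableofcontents

\begin{abstract}
We define Nahm transform by $L^2$ harmonic forms for wild harmonic bundles on Zariski open subsets of subvarieties of $\C^N$, and we identify it with the Laplace transform of a parabolic minimal extension. The singular divisor, pole orders, ramification, residues and weights are arbitrary. The transform is again a wild harmonic bundle, and there is an inversion formula. Its parabolic structure is computed algebraically for non-resonant weights, which exist on every semi-simple connection. The proof places the harmonic forms between two weighted de Rham complexes.
\end{abstract}

\section*{Introduction}

Nahm transform assigns to a translation invariant instanton the bundle of $L^2$ solutions of a family of twisted Dirac equations. Instantons invariant under a plane are harmonic bundles $(E,D,h)$ on $\C$, and the fiber of the transform at $\xi$ consists of the $L^2$ harmonic $1$-forms of $D-\xi\,dx$.

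Szab\'o \cite{Sz1} constructed this transform for logarithmic poles in $\C$ and a pole of Poincar\'e rank $1$ at infinity. In \cite{Sz2} he identified it with Sabbah's parabolic minimal Laplace transform, for semi-simple resonance-free polar parts and admissible weights. He later allowed certain non-semi-simple residues \cite{Sz3}. Sabbah \cite{Sa1,Sa2} treated regular twistor $\cD$-modules on the line, and parabolic direct images for some tame families of curves are computed in \cite{DPS}. In higher dimension, Mochizuki's theory \cite{Mo1} shows that the Laplace transform of a semi-simple holonomic module carries a harmonic metric. To our knowledge, this metric has not been obtained by a Nahm construction.

Our main result, Theorem \ref{main}, compares the two transforms for all wild harmonic bundles in all dimensions. The Euclidean metric is incomplete along the singular divisor, so we use the metric induced from a flat group $\C^N\times(\C^*)^m$. The result does not depend on this choice. For $N=1$ it is the classical transform, by conformal invariance. The main difficulty is that the twisted Laplacian need not be Fredholm. Theorem \ref{euc} then returns to the Euclidean metric.

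We fall short of a complete picture in two respects. First, we realize the transform isometrically by Euclidean harmonic forms in all cases, but we exclude further Euclidean harmonic forms only when there is no singularity at finite distance. Second, our algebraic rule for the transformed parabolic filtration requires the weights to be a $\Q$-linear function of the residues. For $N=1$, \cite{Sz2,Sz3} cover some weights which are not of this kind. The condition always holds after a generic rotation of the Higgs field, and the other assertions of Theorem \ref{main} do not require it.

\section{Wild harmonic bundles and Nahm transform}

Let $x$ and $\xi$ be dual coordinates on $\C^N$ and $\wh\C^N$. Write $\xi x=\sum\xi_jx_j$ and $\jx=(1+|x|^2)^{1/2}$. Let $Z\subset\C^N$ be an irreducible closed subvariety of dimension $n\ge1$. A \emph{system} is a family of polynomials $g_1,\dots,g_m$, with product $f$, such that $U=Z\cap\{f\ne0\}$ is smooth and non-empty. A function on an affine variety is \emph{moderate} if it grows at most polynomially in a closed affine embedding.

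Let $(E,D,h)$ be a flat Hermitian bundle on $U$. Decompose $D$ into a unitary connection $\p+\pb$ and a self-adjoint part $\theta+\theta^\dagger$, and put $D''=\pb+\theta$, $D'=\p+\theta^\dagger$. The bundle is \emph{harmonic} if $(D'')^2=0$. It is \emph{wild} if moreover the characteristic polynomial of $\theta$ is algebraic. For any K\"ahler metric one then has \cite{Si2}
\[
D''^*=-i[\Lambda,D'],\qquad D'^*=i[\Lambda,D''],\qquad \Delta=2\Delta'=2\Delta''.
\]
If $\eta$ is a closed algebraic $1$-form and $s\in\R$, then $(E,D+\eta,|f|^{2s}h)$ is harmonic. Its Higgs field is $\theta+\frac12(\eta-s\,d\log f)$, and $\pb$ changes by a scalar form. For $|\lambda|=1$, replacing $\theta$ by $\lambda\theta$ gives a harmonic bundle $E(\lambda)$.

We use the following results of Mochizuki \cite[Chapters 7, 8, 15, 16]{Mo1}, which extend those of Simpson \cite{Si1}; see also \cite{Mo2,Mo3}. Compactifications $X$ of $U$ are smooth and projective, with simple normal crossing boundary $H=\bigcup H_i$, given locally by $z_1\cdots z_l=0$.

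\begin{description}
\item[(M1)] After a modification of $X$ over $H$, the bundle is \emph{good}, and goodness is stable under pull-back. It implies the following near each point of $H$, after adjoining roots of $z_1,\dots,z_l$. There are finitely many meromorphic functions $\fa$, each zero or a unit divided by a non-constant monomial in $z_1,\dots,z_l$, whose differences have the same form. There is a decomposition of Higgs bundles $E=\bigoplus E_{\fa,\rho}$, $\rho\in\C^l$, with bounded projections. On $E_{\fa,\rho}$ the form
\[
2\theta-d\fa-\textstyle\sum\rho_i\,dz_i/z_i
\]
has bounded coefficients in a logarithmic frame, and its coefficient of $dz_i/z_i$ tends to $0$ with $z_i$.

\item[(M2)] For a real multi-index $\beta$, the $D^{0,1}$-holomorphic sections of norm $O(\prod|z_i|^{\beta_i-\e})$ for all $\e>0$ form a vector bundle $E^\beta$ on $X$. One has $(E^\beta)^\vee(-H)=(E^*)^{>-\beta}$, where $>$ means a slight increase of all indices. The union $\cE$ of the $E^\beta$ carries a meromorphic connection $\nabla$. On the above ramified cover, the formal completion of the filtered bundle splits into summands $E^\beta_\fa$ on which $\nabla-d\fa$ is logarithmic.

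The residues of these logarithmic connections act on the graded piece of weight $b$ along $H_i$ with constant eigenvalues $\mu$. The pairs $(b,\mu)$ form the \emph{spectrum} along $H_i$, which is finite modulo integer multiples of $(1,1)$. The $\rho_i$ are the numbers $\mu-b$. Passing to $E(\lambda)$ preserves $\Re\mu$ and multiplies $\mu-b$ by $\lambda$. The pairs of a pull-back are rational combinations of the original pairs and $(1,1)$.

\item[(M3)] The filtered connection is poly-stable of parabolic degree $0$, and it determines the harmonic bundle up to isomorphism. It is stable if $E$ is irreducible. Every semi-simple algebraic connection comes from a wild harmonic bundle whose spectrum satisfies $b=\Re\mu$.
\end{description}

\begin{dfn}
A system is \emph{adapted} to $E$ if $U$ has a compactification $X$ with the following properties.
\begin{enumerate}
\item[(a)] $E$ is good, and $x$ extends to a morphism $X\to\mathbf P^N$. The pull-back $H_\infty$ of the hyperplane at infinity is locally comparable with the pole divisor of each $\fa$.
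\item[(b)] The forms $d\log g_k$ generate $\Omega^1_X(\log H)$.
\end{enumerate}
\end{dfn}

\begin{lmm}\label{adapt}
Every system can be enlarged to an adapted one.
\end{lmm}
\begin{proof}
Start from a compactification mapping to $\mathbf P^N$, and apply (M1) to the sum of $E$ and the line bundles $(\mathcal O,d+dx_j,1)$. If two functions and their difference are monomials times units, their divisors are comparable. This gives (a).

For (b) we argue as in \cite{LQ}. Since $U$ is affine, after further blow-ups over $H$ there is a divisor $A$ supported on $H$ such that $A$ and all $A+H_i$ are very ample. In each of these linear systems choose general sections, so many that they still span after any $n$ are omitted. On $U$ they are polynomials divided by powers of $f$. Add the numerators to the system. The enlarged boundary has normal crossings by Bertini's theorem, and (a) persists. At any point, at most $n$ of the chosen sections vanish. Hence ratios of chosen sections provide local equations for all boundary branches, as well as an immersion by non-vanishing functions.
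\end{proof}

From now on we fix an adapted system and $X$. We give $U$ the complete K\"ahler metric induced from $\C^N\times(\C^*)^m$:
\[
\omega=\omega_0+\omega_1,\qquad \omega_0=i\p\pb|x|^2,\qquad \omega_1=i\sum d\log g_k\wedge d\log\bar g_k .
\]
By (b), $\omega_1$ is quasi-isometric to any smooth metric $\omega_{\log}$ on $T_X(-\log H)$. The function $r=(\jx^2+\sum\log^2|g_k|)^{1/2}$ is proper and has bounded gradient.

Put $D_\xi=D-\xi\,dx$. Let $\cH^k_\xi$ be the space of $L^2$ forms of degree $k$ killed by $D_\xi$ and $D_\xi^*$, and let $\Pi_\xi$ be the orthogonal projection onto it.

\begin{dfn}\label{nahm}
The \emph{Nahm transform} of $E$ is the family $\wh E_\xi=\cH^n_\xi$, with the $L^2$ metric $\wh h$ and the connection $\wh D=\Pi_\xi(d_\xi-x\,d\xi)$.
\end{dfn}

Here $\wh D$ acts, almost everywhere, on families of harmonic forms that are locally Lipschitz in $L^2$. That this defines a smooth flat bundle is part of Theorem \ref{main}.

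\section{Laplace transform of the minimal extension}

A module $M$ over the Weyl algebra $\C[x]\langle\p_x\rangle$ becomes a module $\wh M$ over $\C[\xi]\langle\p_\xi\rangle$ by $\xi_j=\p_{x_j}$ and $\p_{\xi_j}=-x_j$. This is its \emph{Laplace transform}. Applied twice, it gives the pull-back by $x\mapsto-x$.

The direct image of $\cE$ under $U\to\C^N$ is the holonomic module
\begin{equation}\label{M}
M=\HH^n\bigl(U,\Omega^\bullet\otimes\cE[\xi],\nabla-\xi\,dx\bigr).
\end{equation}
Here $\p_{x_j}$ acts by $\xi_j$, and $x_j$ acts by $x_j-\p/\p\xi_j$. Hypercohomology is taken in the Zariski topology. Thus the connection of $\wh M$ is induced by $d_\xi-x\,d\xi$, and its fiber at $\xi$ is the algebraic de Rham cohomology $H^n_{\rm dR}(U,\xi)$ of $\nabla_\xi=\nabla-\xi\,dx$. By the Dolbeault lemma for currents, this cohomology is also computed by the $\cE$-valued \emph{tempered} currents on $U$, that is, those extendible to $X$.

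The \emph{minimal extension} $M_{\min}$ is the smallest submodule of $M$ with $f$-power torsion quotient. It is simple if $\cE$ is irreducible. Conversely, a simple holonomic module with full support is the minimal extension of an irreducible connection.

\section{Meromorphic connections and lattices}

\subsection{Change of weights}

Put $X^\circ=X\setminus H_\infty$. Let $V^\beta\subset\cE$ be generated by $E^\beta$ under logarithmic vector fields, and let $\DR^\beta=\Omega^\bullet(\log H)\otimes V^\beta$. On $X^\circ$ we give it the differential $\nabla_\xi$, where $\xi$ is either a point or a tuple of variables.

\begin{lmm}\label{cross}
Let $\beta'$ be obtained by slightly increasing $\beta_i$. Then $V^\beta/V^{\beta'}$ is killed by $z_i$, and by $p(\nabla_{z_i\p_i})$ for a polynomial $p$ whose roots $\mu$ have $(\beta_i,\mu)$ in the spectrum along $H_i$. If $(\beta_i,0)$ is not in that spectrum, then $\DR^{\beta'}\to\DR^\beta$ is a quasi-isomorphism on $X^\circ$.
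\end{lmm}
\begin{proof}
We have $z_iE^\beta\subset E^{\beta'}$. Hence $\nabla_{z_i\p_i}$ is $\mathcal O$-linear on the quotient, and we may compute it formally on the ramified cover. There $V^\beta$ is the sum of the $E^\beta_\fa$, each localized along the poles of $\fa$. The summands with a pole along $H_i$ do not contribute to the quotient. On the others, $\nabla_{z_i\p_i}$ acts as the residue. This gives $p$.

On $X^\circ$ the twist does not change this operator. If $p(0)\ne0$, it is invertible on the quotient complex, and it is homotopic to zero by Cartan's formula.
\end{proof}

\subsection{Behavior at infinity}

For each local function $\fa$, let $w$ be the monomial defining the larger of $H_\infty$ and the pole divisor of $\fa$. Then $\nu=w(d\fa-\xi\,dx)$ is a holomorphic section of $\Omega^1(\log H)$.

\begin{lmm}\label{gen}
There is a polynomial $F\ne0$ such that, for $\xi\in\wh U=\{F\ne0\}$, no $\nu$ vanishes at a zero of $w$. On compact pieces of $H_\infty$ in a chart, $|\nu|^{-1}$ is bounded by a moderate function on $\wh U$.
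\end{lmm}
\begin{proof}
Put $y=w(\fa-\xi x)$, so that $\nu=dy-y\,d\log w$. If $w$ and $\nu$ vanish at a point, then $y$ vanishes there, and so does its differential along the stratum of $H$ through the point. This is impossible when $y$ is a unit, so we may assume that $w$ defines $H_\infty$. Then some $wx_j$ is a unit. By Sard's theorem, $0$ is a regular value of $y$ on the stratum for almost every $\xi$.

The bad pairs form an analytic subset of $H_\infty\times\wh\C^N$, given in the charts by equations affine in $\xi$. Its closure in $H_\infty\times\wh{\mathbf P}^N$ is analytic, hence algebraic. So the bad $\xi$ form an algebraic set of measure zero. The last assertion is the {\L}ojasiewicz inequality.
\end{proof}

\subsection{Good lattices}

The next construction is a variant of Deligne's good lattices \cite{ES}. Let $\xi\in\wh U$, $\cL=E^\beta$ and $k\ge0$. Let $\cL_k$ be generated from $\cL$ by logarithmic operators in $\nabla_\xi$ of order $\le k$. Let $\cL_{-k}$ consist of the sections which all these operators map into $\cL$. For any integer $k$, let $K_k(\cL)$ be the complex with terms $\Omega^p(\log H)\otimes\cL_{k+p}$.

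\begin{lmm}\label{lat}
The $\cL_k$ are vector bundles. They are independent of $\xi$, and unchanged when a multiple of $d\log f$ is added to $\nabla$. For every $k$,
\[
\HH^\bullet(X,K_k(E^\beta))=\HH^\bullet(X^\circ,\DR^\beta).
\]
For $k\ll0$, integration of Dolbeault representatives pairs this space perfectly with the corresponding space for $(E^*)^{>-\beta}$ and $-\xi$.
\end{lmm}
\begin{proof}
The construction commutes with completion and with taking Galois invariants. By Lemma \ref{gen}, formally on the cover $\cL_k=\bigoplus w^{-k}E^\beta_\fa$. This proves the first assertions.

The complex $K_k/K_{k-1}$ is $\mathcal O$-linear. Formally it is a sum of Koszul complexes of $\nu$ modulo $w$, so it is exact. The union of the $K_k$ is the direct image of $\DR^\beta|_{X^\circ}$, which gives the equality.

The Serre dual of $K_{-n}(E^\beta)$ is $K_0((E^*)^{>-\beta})$. Termwise Serre duality and the five lemma give a perfect pairing, which we restrict to quasi-isomorphic subcomplexes.
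\end{proof}

On $X^\circ$, the same proof shows that $K_k[\xi]\to\DR^\beta[\xi]$ is a quasi-isomorphism when $\xi$ is variable.

\section{Minimal parabolic Laplace transform}

With the action used in (\ref{M}), put
\[
M_-=\HH^n(X^\circ,\DR^{>0}[\xi]),\qquad M_+=\HH^n(X^\circ,\DR^{0}[\xi]).
\]

\begin{dfn}
The \emph{parabolic minimal extension} $\Mp$ is the image of $M_-\to M_+$. We call $E$ \emph{admissible} if no pair $(b,0)$ with $b\ne0$ occurs along a component of $H$ meeting $X^\circ$.
\end{dfn}

The bundles considered in \cite{Sz2} are admissible in this sense.

\begin{prp}\label{min}
If $E$ is admissible, then $M_+=M$ and $\Mp=M_{\min}$.
\end{prp}
\begin{proof}
By Lemma \ref{cross}, $M_+=M$, and $M_-$ is computed by $K_0(f^c\cL)[\xi]$ for $\cL=E^{>0}$ and any integer $c\ge0$. The image of $M_-$ contains the classes of $f^cG$, where $G=\Gamma(X^\circ,\Omega^n(\log H)\otimes\cL_n)$. These generate $M$ where $f\neq0$, so $\Mp\supset M_{\min}$. Since $G$ is finitely generated over $\C[x]$, the classes of $f^cG$ lie in $M_{\min}$ for large $c$.

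The map $X^\circ\to Z$ is proper and is an isomorphism over $U$. So some power $f^e$ kills the higher cohomology of all terms of $K_0(\cL)$. Each inclusion $K_0(f^{c+e}\cL)\subset K_0(f^c\cL)$ therefore raises the filtration of $\HH^n$ by form degree, until that degree is $n$. After $n$ such inclusions, every class comes from $f^cG[\xi]$. Hence $\Mp\subset M_{\min}$.
\end{proof}

\subsection{Parabolic transform}

Let $\Gamma(E)\subset\R\times\C$ be the $\Q$-span of $(1,1)$ and of the spectra along all $H_i$. By (M2), it depends neither on $X$ nor on shrinking $U$.

\begin{dfn}
$E$ is \emph{non-resonant} if $(b,\mu)\mapsto\mu$ is injective on $\Gamma(E)$. Equivalently, $b=\ell(\mu)$ on $\Gamma(E)$ for a $\Q$-linear map $\ell:\C\to\R$ with $\ell(1)=1$.
\end{dfn}

Non-resonant bundles are admissible. By (M3), every semi-simple connection underlies one. The residue of $E(\lambda)$ corresponding to $(b,\mu)$ is
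\begin{equation}\label{mul}
\mu_\lambda(b,\mu)=\Re\mu+i\,\Im\bigl(\lambda(\mu-b)\bigr).
\end{equation}
A non-zero pair is killed by $\mu_\lambda$ for at most two $\lambda$. Hence, for any $E$, the bundle $E(\lambda)$ is non-resonant for all but countably many $\lambda$.

A good meromorphic connection has a unique filtration as in (M2) whose spectrum satisfies $b=\ell(\mu)$. It is the Deligne--Malgrange filtration: in the coordinates of the cover, $E^\beta_\fa$ is the logarithmic lattice whose residues along $H_i$ satisfy $\beta_i\le\ell(\mu)<\beta_i+1$. We call it the \emph{$\ell$-structure}.

For non-resonant $E$, the \emph{parabolic minimal Laplace transform} is the connection of $\wh{M_{\min}}$ with its $\ell$-structure. This agrees with the rule of \cite{Sz2} where both apply, since that rule transports each weight together with its residue.

\begin{thm}\label{main}
Let $E$ be any wild harmonic bundle on $U$, with an adapted system. The following hold over $\wh U$.
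\begin{enumerate}
\item $\cH^k_\xi=0$ for $k\ne n$, and $(\wh E,\wh D,\wh h)$ is a wild harmonic bundle, possibly zero.
\item The algebraic connection underlying $\wh E$ is canonically isomorphic to $\wh{\Mp}|_{\wh U}$.
\item $\Gamma(\wh E)\subset\Gamma(E)$. If $E$ is non-resonant, then the filtered connection of $\wh E$ is the parabolic minimal Laplace transform.
\item Up to isomorphism on a Zariski open set, $\wh E$ does not depend on the system. If $E$ is irreducible and $\wh E\ne0$, then $\wh E$ is irreducible. If in addition $Z=\C^N$, then the Nahm transform of $\wh E$ is isomorphic, on a Zariski open set, to the pull-back of $E$ by $x\mapsto-x$.
\end{enumerate}
\end{thm}

Let $\cH^{\rm Euc}_\xi$ be the space of $n$-forms on $U$ which are $D_\xi$-closed, and are coclosed and square integrable for $\omega_0$.

\begin{thm}\label{euc}
For $\xi\in\wh U$ there is a linear isometric embedding $\wh E_\xi\to\cH^{\rm Euc}_\xi$ which preserves classes in $H^n_{\rm dR}(U,\xi)$. If $Z$ is smooth and $E$ extends to a wild harmonic bundle on $Z$, it is bijective for $\xi$ in a dense Zariski open set.
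\end{thm}

\section{Outline of the proof}

We perturb $h$ to $|f|^{2s}h$. Let $L^2_s$, $\|\cdot\|_s$ and $\cH_{\xi,s}$ be the corresponding $L^2$ space, norm and space of harmonic forms. Let $S$ be the finite set of real numbers of the form $\rho_i/\ord_{H_i}f$, where $H_i$ meets $X^\circ$. In general $0\in S$. Throughout, $\xi\in\wh U$.

\begin{prp}\label{P1}
There is a moderate function $R$ on $\wh U$, which can be chosen uniformly for bounded $s$, such that
\[
\|e^{|x|/R(\xi)}\alpha\|_s\le C\|\alpha\|_s\qquad(\alpha\in\cH_{\xi,s}).
\]
If $s\notin S$, the complex $(L^2_s,D_\xi)$ is Fredholm, with cohomology only in degree $n$. The formulas of Definition \ref{nahm} then make $\cH^n_{\xi,s}$ a harmonic bundle $\wh E_s$, whose Higgs eigenvalues are bounded by $R$.
\end{prp}

Let $\cA_s$ be the complex of forms $\gamma$ such that $\gamma$ and $D_\xi\gamma$ lie in $\jx^cL^2_s$ for some $c$. It increases with $s$.

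\begin{prp}\label{P2}
For small $s>0$ we have $H^\bullet(\cA_{\pm s})=\cH_{\xi,\pm s}$, and these cohomology spaces do not depend on $s$. There are isomorphisms of flat bundles $\wh{M_\pm}|_{\wh U}\cong\wh E_{\pm s}$, under which $\wh{M_-}\to\wh{M_+}$ is induced by $\cA_{-s}\subset\cA_s$.
\end{prp}

The next step replaces the missing Fredholm theory at $s=0$.

\begin{prp}\label{P3}
For small $s>0$, the map $H^k(\cA_{-s})\to H^k(\cA_s)$ factors as a surjection onto $\cH^k_\xi$ followed by an injection.
\end{prp}

Thus $\cH^k_\xi=0$ for $k\neq n$. A horizontal map has constant rank, so $\wh E_\xi$ is the fiber of $\wh{\Mp}$ at $\xi$.

\begin{prp}\label{P4}
Under this identification, $\wh D$ is the connection of $\wh{\Mp}$, and $\wh h$ is a wild harmonic metric. The algebraic structure defined by $\wh h$ is that of $\wh{\Mp}$.
\end{prp}

\begin{prp}\label{P5}
The pull-back of $\wh{E(\lambda)}$ by $\xi\mapsto\lambda\xi$ is isomorphic to $\wh E(\lambda)$. Moreover, $\Gamma(\wh E)\subset\Gamma(E)$.
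\end{prp}

These propositions give parts 1 and 2 of Theorem \ref{main}. Part 3 follows, using Proposition \ref{min} and the uniqueness of the $\ell$-structure.

For part 4, Proposition \ref{P5} allows us to replace $E$ by a non-resonant $E(\lambda)$; in the double transform the two rescalings cancel. The filtered connection of $\wh E$ then depends only on $\cE$ and $\ell$. By (M3), $\wh E$ is independent of the system.

Every subconnection of $\cE$ now has parabolic degree $0$. Indeed, on a general complete intersection curve this degree is $\sum b-\sum\mu$. The sum $\sum\mu$ is rational by the residue theorem, so $\sum b=\ell(\sum\mu)=\sum\mu$. If $E$ is irreducible, stability therefore makes $\cE$ irreducible, and $\wh{M_{\min}}$ is simple. If also $\wh E\ne0$, the connection of $\wh E$ is irreducible and has $\wh{M_{\min}}$ as its minimal extension. For $Z=\C^N$, parts 2 and 3 applied to $\wh E$ show that the double transform has connection $(-1)^*\cE$, with its $\ell$-structure. We conclude by (M3).

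Theorem \ref{euc} rests on a monotonicity property of harmonic forms.

\begin{prp}\label{P6}
Let $\varpi_\e=\varpi+\e\,i\p\pb\psi$, $0\le\e\le1$, be mutually quasi-isometric complete K\"ahler metrics on an $n$-dimensional manifold. Consider a harmonic bundle with no $L^2$ harmonic $(n+2)$-forms. Let $\alpha_\e$ be the $\varpi_\e$-harmonic projection of a fixed closed $L^2$ form of degree $n$. Then $\int|\alpha_\e|^2\,d\mathrm{vol}_\e$ is constant. If $(|\psi|+|d\psi|)\alpha_\e$ is bounded in $L^2$, then $\int\psi|\alpha_\e|^2\,d\mathrm{vol}_\e$ is non-increasing.
\end{prp}

\section{Proof of the propositions}

All integrations by parts are justified by completeness of the metrics.

\subsection{Proposition \ref{P1}}\label{S1}

\paragraph{A bounded homotopy.}
For $(D_\xi,|f|^{2s}h)$ we have $D''=\pb+\Theta/2$, where $\Theta=2\theta-\xi\,dx-s\,d\log f$. Near a point of $H$, on the ramified cover, we choose a smooth logarithmic vector field $v$ for each summand $E_{\fa,\rho}$.
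\begin{itemize}
\item If $w$ vanishes at the point, take $v=w\bar\nu/|\nu|^2$, computed in a logarithmic frame. By (M1), $\Theta(v)=1+O(w)$ on the summand.
\item Otherwise the point lies in $X^\circ$ and $\fa=0$. If $s\notin S$, take $v=(\rho_i-s\ord_{H_i}f)^{-1}z_i\p_i$ for any branch $H_i$ through it. Then $\Theta(v)$ tends to $1$ at the point.
\end{itemize}
Multiply these fields by the projections, add them, average over the Galois group, and glue by a partition of unity on $X$. We obtain an $\mathrm{End}(E)$-valued vector field $\mathbf v$ which commutes with $\Theta$ and satisfies $|\Theta(\mathbf v)-1|\le\frac12$ on an open set $W$.

For any $s$ we may take $W=\{|x|>R\}$, since only the first case occurs along $H_\infty$. For $s\notin S$ we may take $W$ with compact complement in $U$.

Logarithmic $1$-forms are bounded for $\omega$ by (b). Logarithmic vector fields have length $O(\jx)$, and $w=O(\jx^{-1})$. Hence $\mathbf v$ and $\pb\mathbf v$ are bounded. Let $\iota$ be contraction with $2\mathbf v$. Then
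\[
B=D''\iota+\iota D''=\Theta(\mathbf v)+B_1,
\]
where $B_1$ is a pointwise operator of bidegree $(-1,1)$, bounded by $C|\pb\mathbf v|$. So $B$ is triangular and has a bounded inverse. It commutes with $D''$. Thus $J=\iota B^{-1}$ satisfies $D''J+JD''=1$ on $W$, and $|J|\le C_0$. On $\{|x|>R\}$ we can use a fixed finite cover of $H_\infty$. Lemma \ref{gen} then shows that $R$ and $C_0$ can be taken moderate in $\xi$.

\paragraph{Decay.}
Put $Q=D_\xi+D_\xi^*$. Pairing $\gamma=D''J\gamma+JD''\gamma$ with $\gamma$ gives
\begin{equation}\label{coer}
\|\gamma\|_s\le C_0\|Q\gamma\|_s\qquad\text{for $\gamma$ supported in $W$.}
\end{equation}
We use Agmon's argument. Let $\alpha$ be harmonic, let $\chi$ be a cut-off supported in $W$, and let $\phi$ be bounded with $|d\phi|\le1/(2C_0)$. Applying (\ref{coer}) to $\chi e^\phi\alpha$ gives
\[
\|\chi e^\phi\alpha\|_s\le2C_0\||d\chi|e^\phi\alpha\|_s .
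\]
Enlarge $R$ to exceed a large multiple of $C_0$, and let $\phi$ increase to $|x|/R$. This proves the stated bound. For $s\notin S$ the same argument gives $e^{cr}\alpha\in L^2_s$ for some $c>0$. In that case (\ref{coer}) and Rellich's lemma also show that $Q$ is Fredholm.

\paragraph{Spectral points.}
Let $s\notin S$, and let $\chi=1$ outside a compact set. The chain map $1-D''\chi J-\chi JD''$ is homotopic to the identity and produces compactly supported forms. So the $L^2$ cohomology of $D''$ is the analytic hypercohomology of the Koszul complex $(\Omega^\bullet\otimes E,\Theta)$ on $U$.

This Koszul complex is exact on $W$. Its cohomology is supported on a compact analytic subset of the affine variety $U$, hence on a finite set. By the acyclicity lemma it lies in degree $n$. As in \cite{Sz1}, $\cH^n_{\xi,s}$ is therefore a sum of cokernels at finitely many points, all with $|x|\le R$. The compression of $x_j$ to $\cH^n_{\xi,s}$ acts on these cokernels as multiplication by $x_j$.

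\paragraph{Harmonicity.}
The operator $Q$ depends on $\xi$ through a bounded linear term. Conjugation by $e^{\e\jx}$ changes it by $O(\e)$, and $\dim\cH^n_{\xi,s}$ is constant by invariance of the index. Hence the harmonic projector $\Pi$ and the Green operator are smooth in $\xi$, also on $e^{-\e\jx}L^2_s$.

Pass to the \emph{unitary gauge} by multiplying forms by $e^{-i\Im(\xi x)}$. If $D'_0,D''_0$ are the operators at $\xi=0$, then $D''_\xi=D''_0-\frac12\xi\,dx$ and $D'_\xi=D'_0-\frac12\bar\xi\,d\bar x$. The operator $d_\xi-x\,d\xi$ becomes $\delta'+\delta''$, where
\[
\delta''=\pb_\xi-\tfrac12x\,d\xi,\qquad \delta'=\p_\xi-\tfrac12\bar x\,d\bar\xi .
\]
For every $\zeta\in\C$, the operator $\delta''+\zeta\delta'$ has square zero and anticommutes with $D''_\xi+\zeta D'_\xi$. The Laplacian of the latter is $(1+|\zeta|^2)\Delta''$. So $\Pi(\delta''+\zeta\delta')$ is the operator induced on cohomology, and it has square zero for all $\zeta$. This says that $\wh E_s$ is harmonic, with unitary connection $\Pi d_\xi$ and Higgs field $-\frac12\Pi x\,d\xi$. The eigenvalue bound follows from the previous paragraph. \qed

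\subsection{Proposition \ref{P2}}

\paragraph{Moving the weight.}
Let $s\notin S$ and $\phi=(s'-s)\log|f|-c\log(T+\jx)$. For $s'$ near $s$, any $c$, and $T$ large, $|d\phi|$ is uniformly small. So the complex $e^{-\phi}L^2_s=\jx^cL^2_{s'}$ is a small bounded perturbation of $L^2_s$. It is Fredholm, and its cohomology lies in degree $n$ and has the same dimension.

Elements $\alpha$ of $\cH^n_{\xi,s}$ decay exponentially in $r$, so they belong to this complex. If $\alpha=D_\xi\eta$ there, then $\|\alpha\|_s^2=\langle D_\xi\eta,\alpha\rangle_s=0$. Hence $\cH_{\xi,s}\to H^\bullet(\cA_{s'})$ is bijective. It follows that $\cA_s\subset\cA_{s'}$ is a quasi-isomorphism whenever $[s,s']\cap S=\emptyset$.

\paragraph{The comparison map.}
Let $s>0$ be small and $k\ll0$. Put $K_+=K_k(E^0)$ and $K_-=K_k(E^{>0})$. The smooth Dolbeault resolution of $K_\pm$ on $X$ consists of forms in $L^2_{\pm s}$. By decreasing $k$, we make them decay like any given power of $\jx^{-1}$. We obtain maps
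\begin{equation}\label{comp}
\HH^j(X,K_\pm)\longrightarrow H^j(\cA_{\pm s}).
\end{equation}
By Stokes' formula, a class in the kernel pairs trivially with all the dual classes of Lemma \ref{lat}. So (\ref{comp}) is injective, and the left side vanishes for $j\ne n$.

\paragraph{Equality of dimensions.}
Replace $D$ by $D+u\,d\log f$ with $u$ small. The dimension on the left of (\ref{comp}) is unchanged, since it is determined by the Euler characteristics of the terms of $K_\pm$. The dimension on the right is unchanged by invariance of the index.

Choose $u$ imaginary so that all residues $\mu+u\ord_{H_i}f$ at finite distance are non-real. Then $S=\emptyset$. By Lemma \ref{cross}, the composite
\[
\HH^n(X,K_\pm)\to H^n(\cA_{\pm s})\to H^n_{\rm dR}(U,\xi)
\]
is bijective. It remains to show that the second map is injective.

Suppose that $\gamma\in\cA_{\pm s}$ is the differential of a tempered current. Let $\alpha'$ be harmonic for $(E^*,-\xi)$ with weight $-s'$. Then $|f|^{-s'}e^{c|x|}\alpha'\in L^2$ for some $c>0$. The Higgs field is moderate, so by interior estimates for harmonic maps all derivatives of $h$ are moderate. Elliptic estimates on balls of radius a power of $|f|/\jx^{1+\deg f}$ now bound each derivative of $\alpha'$, with the loss of a power that does not depend on $s'$.

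For large $s'$, the form $\alpha'$ therefore vanishes along $H$ to any prescribed finite order. The current has finite order, so $\int\gamma\wedge\alpha'=0$ for all such $\alpha'$. By Hodge duality, $\gamma$ vanishes in $H^n(\cA_{s'})$. Since $S=\emptyset$, it vanishes in $H^n(\cA_{\pm s})$.

\paragraph{Families.}
Return to $u=0$, where (\ref{comp}) is now bijective. The direct image of $K_\pm$ under $X\times\wh U\to\wh U$ is a perfect complex whose fibers have cohomology only in degree $n$. It is thus a vector bundle commuting with base change, and it equals $\wh{M_\pm}|_{\wh U}$ by the proof of Lemma \ref{lat}. On both sides of (\ref{comp}) the connection is induced by $d_\xi-x\,d\xi$. \qed

\subsection{Proposition \ref{P3}}

By Proposition \ref{P1}, the product $\langle\gamma,\alpha\rangle$ converges for $\gamma\in\cA_0$ and $\alpha\in\cH_\xi$. It vanishes if $\gamma$ is exact in $\cA_0$. So $\Pi_\xi$ extends to a map $H^k(\cA_{-s})\to\cH^k_\xi$. We first show that this map is onto for $k\ge n$. The method is H\"ormander's, with an auxiliary metric of the type used in \cite{DF}.

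\paragraph{A weighted estimate.}
Multiply a harmonic metric by $e^{-\phi}$, and put $D^c=e^\phi(D''-D')e^{-\phi}$. The weighted adjoints are $D^*=i[\Lambda,D^c]$ and $(D^c)^*=-i[\Lambda,D]$. Also $DD^c+D^cD=-2\p\pb\phi$. The Jacobi identity gives
\[
\Delta_D=\Delta_{D^c}+2[i\p\pb\phi,\Lambda].
\]
Suppose that the K\"ahler form is $T^2i\p\pb\phi$ and is complete. Then $\Delta_D\ge2T^{-2}$ in degrees $>n$. Hence every closed $L^2$ form $v$ of such a degree equals $D\eta$ with $\|\eta\|\le T\|v\|$.

\paragraph{The auxiliary metric.}
Let $T$ be large; the constants below do not depend on it. Put $g_0=1$, fix $a>\max\deg g_j$, and define
\[
q=1+\frac{|x|^2}{T^2},\qquad \tau_j=T+a\log q-\log|g_j|^2,\qquad \phi=\log q-\sum_{j=0}^m\log\frac{\tau_j}T .
\]
Since $|g_j|^2\le CT^{2a}q^a$, we have $\tau_j\ge T/2$. The form
\[
\omega_T=T^2i\p\pb\phi=\Bigl(1-\sum_j\frac a{\tau_j}\Bigr)T^2i\p\pb\log q+\sum_j\frac{T^2}{\tau_j^2}\,i\p\tau_j\wedge\pb\tau_j
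\]
is K\"ahler. It is complete, because $\sum\log\tau_j$ is proper and has bounded gradient. From $q^{-2}\omega_0\le T^2i\p\pb\log q\le\omega_0$ we get
\begin{equation}\label{dist}
C^{-1}\kappa^{-2}\omega\le\omega_T\le C\omega,\qquad \kappa=q\prod_{j\ge1}(2\tau_j/T).
\end{equation}
Also $|f|^{-1/T}\ge C^{-1}q^{-1}\prod_{j\ge1}e^{\tau_j/2T}$, whence $\kappa^{2n}\le Cq^{2n+1}|f|^{-1/T}$. The weight $\Omega=e^{-\phi}|f|^{-2/T}$ therefore satisfies
\begin{equation}\label{wt}
\Omega\kappa^{-2n}\ge c\,q^{-2n-2}|f|^{-1/T}\ge c'q^{-2n-3},\qquad c,c'>0 .
\end{equation}

\paragraph{Approximation.}
Let $\alpha\in\cH^k_\xi$ with $k\ge n$. Let $\chi_T$ equal $1$ for $r\le T$ and $0$ for $r\ge2T$, with $|d\chi_T|\le C/T$. On its support, $\kappa$ and $\Omega$ are bounded.

Apply the weighted estimate to $(D_\xi,|f|^{-2/T}h)$ and $v=d\chi_T\wedge\alpha$. We find $\eta_T$ with $D_\xi\eta_T=v$ and
\[
\int|\eta_T|^2_{\omega_T}\,\Omega\,\omega_T^n\le C\int_{r\ge T}|\alpha|^2\omega^n\longrightarrow0 .
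\]
By (\ref{dist}) and (\ref{wt}), $\eta_T\in\cA_{-1/(2T)}$ and $\jx^{-2n-3}\eta_T\to0$ in $L^2$. So $\gamma_T=\chi_T\alpha-\eta_T$ is a cocycle in $\cA_{-1/(2T)}$. The decay of $\alpha$ gives $\langle\gamma_T,\alpha\rangle\to\|\alpha\|^2$.

The image of $H^k(\cA_{-s})$ in $\cH^k_\xi$ is finite-dimensional and independent of small $s$. We have just shown that its orthogonal complement is zero. This proves surjectivity, and it shows that $\cH^k_\xi=0$ for $k>n$. The Hodge star exchanges $(E,\xi,k)$ with $(E^*,-\xi,2n-k)$, so also $\cH^k_\xi=0$ for $k<n$.

\paragraph{Conclusion.}
Let $\alpha\in\cH^n_\xi$ be exact in $\cA_s$. Then $\int\alpha\wedge\gamma'=0$ for every $\gamma'$ that is harmonic for $(E^*,-\xi)$ with weight $-s$. We may replace $\gamma'$ by $\Pi_{-\xi}\gamma'$ in this integral. By surjectivity, the latter can be the Hodge star of $\alpha$. Hence $\alpha=0$.

Finally, the differential has closed range in $\jx^cL^2_s$. So a closed form $\gamma\in L^2$ has the same class in $H^n(\cA_s)$ as $\Pi_\xi\gamma$. Taking $\gamma\in\cH^n_{\xi,-s}$ gives the factorization. \qed

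\subsection{Proposition \ref{P4}}

\paragraph{Convergence of the metrics.}
For small $s<0$, let $h_s$ be the harmonic metric of $\wh E_s$, viewed on $\wh{M_-}|_{\wh U}$. Let $h_0(c,c)=\|\Pi_\xi c\|^2$, a semi-definite form. We claim that
\begin{equation}\label{conv}
h_s\longrightarrow h_0\quad\text{pointwise as }s\to0^-.
\end{equation}
Represent $c$ by a Dolbeault cocycle $\gamma$ of $K_-$. For small $s\le0$, the number $h_s(c,c)$ is the infimum of $\|\gamma+D_\xi\eta\|_s^2$ over compactly supported smooth $\eta$. So $\limsup h_s\le h_0$. Conversely, $\alpha=\Pi_\xi\gamma$ satisfies
\[
\|\alpha\|^2=\langle\gamma+D_\xi\eta,\alpha\rangle\le\|\gamma+D_\xi\eta\|_s\|\alpha\|_{-s}.
\]
By Proposition \ref{P1} and dominated convergence, $\|\alpha\|_{-s}\to\|\alpha\|$. This proves (\ref{conv}).

\paragraph{Harmonicity.}
Work in a flat frame over a ball centered at $\xi_0$. Simpson's estimate \cite{Si1,Si2} bounds the Higgs field of a harmonic bundle on a smaller ball in terms of its rank and eigenvalues. By Proposition \ref{P1}, the $h_s$ are thus pluriharmonic maps with locally uniformly bounded differential.

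Put $a_s=h_s(\xi_0)^{1/2}$. A subsequence of $a_s^{-1}h_sa_s^{-1}$ converges smoothly to a harmonic metric $\mathbf k$, and $h_0=a_0\mathbf k a_0$. Hence $\wh h$ is smooth. Moreover, $\wh E$ is locally isometric to a flat subbundle of a harmonic bundle whose Higgs eigenvalues are bounded by $R$.

Let $e$ be a flat section of a harmonic bundle, and let $\Psi_j$ be the components of $\theta+\theta^\dagger$ in real Euclidean coordinates. A direct computation gives
\[
\sum_j\p_j^2\log|e|^2=4\sum_j\Bigl(\frac{|\Psi_je|^2}{|e|^2}-\frac{\langle\Psi_je,e\rangle^2}{|e|^4}\Bigr)\ge0 .
\]
Apply this to the exterior product of a flat frame of $\wh E$. We see that $\log\det\wh h$ is subharmonic. If it is harmonic, then the subbundle is invariant under all $\Psi_j$, so it is a harmonic direct summand.

The pairing $\int\gamma\wedge\gamma'$ of Dolbeault cocycles for $(E,\xi)$ and $(E^*,-\xi)$ is horizontal. It equals $\int\Pi_\xi\gamma\wedge\Pi_{-\xi}\gamma'$. By the Hodge star, it makes the two Nahm transforms dual as flat Hermitian bundles. So $-\log\det\wh h$ is subharmonic too, and $\wh h$ is harmonic. Its Higgs eigenvalues are bounded by $R$. The characteristic polynomial is then holomorphic and moderate, hence algebraic.

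\paragraph{The connection.}
Let $\alpha_\xi\in\cH^n_\xi$ represent a horizontal section of $\wh{\Mp}$. For $\xi'$ near $\xi$, the form $e^{(\xi'-\xi)x}\alpha_\xi$ is in $L^2$ and is $D_{\xi'}$-closed. Its class in $\wh E_s$, $s>0$, is horizontal in $\xi'$. By Proposition \ref{P3},
\begin{equation}\label{transp}
\Pi_{\xi'}\bigl(e^{(\xi'-\xi)x}\alpha_\xi\bigr)=\alpha_{\xi'} .
\end{equation}
Therefore
\[
\|e^{(\xi'-\xi)x}\alpha_\xi-\alpha_{\xi'}\|^2=\|e^{(\xi'-\xi)x}\alpha_\xi\|^2-\|\alpha_{\xi'}\|^2 .
\]
The right side is non-negative and vanishes at $\xi'=\xi$. It is smooth in $\xi'$, with locally uniform bounds. So it is $O(|\xi'-\xi|^2)$, and $\alpha_\xi$ is locally Lipschitz in $L^2$. Differentiating (\ref{transp}) in $\xi$ at $\xi=\xi'$ gives $\wh D\alpha=0$.

\paragraph{The algebraic structure.}
An element of $M_-$ is represented by a Dolbeault cocycle of $K_-$ which has poles along $H_\infty$ and is polynomial in $\xi$. By Proposition \ref{P1}, its products with unit harmonic forms are bounded by a moderate function. So algebraic sections of $\wh{\Mp}$ have moderate norm. The same holds for $E^*$.

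The pairing above is therefore holomorphic and moderate on algebraic sections, hence algebraic. Thus both $\wh h$ and its dual are moderate for the algebraic structure of $\wh{\Mp}$. This characterizes the structure defined in (M2). \qed

\subsection{Proposition \ref{P5}}

In the unitary gauge, multiplication by $\lambda^p$ on $(p,q)$-forms is unitary. It takes $D''$ for $(E,\xi)$ to $D''$ for $(E(\lambda),\lambda\xi)$, and it commutes with $d_\xi$ and $x$. By Proposition \ref{P4}, the transforms have unitary connection $\Pi d_\xi$ and Higgs field $-\frac12\Pi x\,d\xi$. We obtain a Lipschitz isometry which is parallel, hence smooth. This proves the first assertion.

Suppose now that $E$ is non-resonant, and let $\Gamma'\subset\C$ be the projection of $\Gamma(E)$. We claim that every residue $\wh\mu$ in the spectrum of $\wh E$ lies in $\Gamma'$.

Choose a curve $\xi:C\to\wh U$ transverse to the boundary component in question, and pass to a ramified cover. Let $t$ be a parameter at the puncture. After shrinking $C$, there is a regular function $\mathfrak b$ on $C$ such that, modulo $\Q$ and up to a rational factor, $\wh\mu$ is an exponent of the regular formal part of $\wh D-d\mathfrak b$. By Proposition \ref{min}, this connection embeds in the $n$-th Gauss--Manin connection of $(\cE,\nabla-d(\xi x+\mathfrak b))$ on $U\times C$.

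Take a good compactification $Y$ of $U\times C$ mapping to the completed curve. All residues on $Y$ lie in $\Gamma'$, because an exact twist does not change them. Locally $t=\prod z_i^{e_i}$. Use the first assertion of Lemma \ref{cross} on $Y$, and let $\sigma$ be a variable. Since $z_i\p_i=\p_iz_i-1$, we get
\[
p(-1-e_i\sigma)\,V^\beta t^\sigma\subset\cD_Y[\sigma]\,V^{\beta'}t^\sigma .
\]
Finitely many such steps lead from $V^\beta$ to $tV^\beta$. For $\beta\ll0$, the sheaf $V^\beta$ generates the meromorphic bundle over $\cD_Y$. We have thus found a Bernstein polynomial along $t$ with roots in $\Gamma'$, so the exponents of the nearby cycles lie in $\Gamma'$.

Nearby cycles of holonomic modules commute with proper direct images \cite{MS}. On a curve they give the regular formal part. This proves the claim.

For general $E$, choose $\lambda$ such that the map $\mu_\lambda$ of (\ref{mul}) is injective on $\Gamma(E)+\Gamma(\wh E)$. The claim for $E(\lambda)$ and the first assertion give $\mu_\lambda(\Gamma(\wh E))\subset\mu_\lambda(\Gamma(E))$. Hence $\Gamma(\wh E)\subset\Gamma(E)$. \qed

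\subsection{Proposition \ref{P6}}

The absence of harmonic $(n+2)$-forms is invariant under quasi-isometry. The Lefschetz operator $L$ preserves harmonic forms, so each $\alpha_\e$ is primitive for $\varpi_\e$.

By Weil's formula for the Hodge star, there is a Hermitian pairing $\mathbf q$ of $n$-forms, with values in top forms and independent of the K\"ahler metric, such that $\mathbf q(\gamma,\alpha)=\langle\gamma,\alpha\rangle\,d\mathrm{vol}$ whenever $\alpha$ is primitive. Since $\alpha_\e-\alpha_{\e'}$ is a limit of exact forms, $\int\mathbf q(\alpha_\e,\alpha_{\e'})$ equals both squared norms. This proves the first assertion.

The family $\alpha_\e$ is smooth in $L^2$, since it is obtained by projecting along a fixed closed subspace for smoothly varying inner products. Fix $\e$ and put $v=\psi\alpha_\e$. The derivative of $\int\psi\,\mathbf q(\alpha_\e,\alpha_\e)$ is $2\Re\langle\dot\alpha,v\rangle$.

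Let $\mathcal K$ be the space of $L^2$ forms of degree $n$ which are killed by $D'$ and $D''$ and are orthogonal to the harmonic forms. Let $P$ be the projection onto $\mathcal K$; it commutes with $\Delta'$. We have $\dot\alpha\in\mathcal K$. Differentiating $\varpi_\e\wedge\alpha_\e=0$ gives $L\dot\alpha=-iD'D''v$.

For $y\in\mathcal K$ with bounded spectral support, the K\"ahler identities give
\[
D''^*D'^*Ly=LD''^*D'^*y+i\Delta'y .
\]
As $v$ is primitive, it follows that $\langle L\dot\alpha,Ly\rangle=-\langle v,\Delta'y\rangle$. That is, $A\dot\alpha=-\Delta'Pv$, where $A=P\Lambda L$ on $\mathcal K$.

The operator $A$ is bounded and non-negative, and it commutes with $\Delta'$. It is injective, because a primitive form killed by $D'$ and $D''$ is harmonic. The joint spectral theorem for $A$ and $\Delta'$ gives $\langle\dot\alpha,v\rangle=\langle\dot\alpha,Pv\rangle\le0$. \qed

\subsection{Theorem \ref{euc}}

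\paragraph{The embedding.}
Let $\alpha\in\wh E_\xi$, and let $\alpha_\e$ be its harmonic projection for $\omega_0+\e\omega_1$, $0<\e\le1$. This metric is a constant multiple of $\omega+(\e^{-1}-1)i\p\pb|x|^2$, and constant factors do not matter in degree $n$. The estimates of Subsection \ref{S1} apply to it, locally uniformly in $\e$. By Proposition \ref{P6}, the measures $m_\e=|\alpha_\e|^2d\mathrm{vol}_\e$ have mass $\|\alpha\|^2$ and satisfy
\[
\int|x|^2\,dm_\e\le\int|x|^2\,dm_1 .
\]

For small $s>0$, let $n_s$ be the norm of the class of $\alpha$ in $\wh E_s$. It is independent of $\e$ by Proposition \ref{P6}, so $\int|f|^{2s}dm_\e\ge n_s^2$. Choose a class $c'$ in the fiber of $\wh{M_-}$ for $(E^*,-\xi)$ which projects to the Hodge star of $\alpha$. Then $\|\alpha\|^2\le n_s\,h_{-s}(c',c')^{1/2}$, and (\ref{conv}) gives $\liminf_{s\to0} n_s\ge\|\alpha\|$. Since $(|f|^{2s}-1)_+\le Cs\jx^2$, we get
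\[
\int(1-|f|^{2s})_+\,dm_\e\le\|\alpha\|^2-n_s^2+C's .
\]
Thus the left side tends to $0$ with $s$, uniformly in $\e$. No mass escapes to infinity or to $\{f=0\}$.

By elliptic regularity, along a sequence $\e\to0$ the forms $\alpha_\e$ converge locally smoothly, for all $\alpha$ at once, to elements of $\cH^{\rm Euc}_\xi$ of the same norm. They also converge as tempered currents. Exact tempered currents form a closed subspace, because the cohomology is finite-dimensional. So the classes are preserved.

\paragraph{Surjectivity.}
Assume that $Z$ is smooth and that $E$ extends to $Z$. Then $E$ is admissible and $M_{\min}$ is the direct image from $Z$. Hence $\dim\wh E_\xi=\dim H^n_{\rm dR}(Z,\xi)$. A complex hypersurface has zero capacity, so elements of $\cH^{\rm Euc}_\xi$ extend to harmonic forms on the complete manifold $(Z,\omega_0)$. It suffices to show that any finite-dimensional space $\mathcal W$ of such forms has dimension at most $\dim H^n_{\rm dR}(Z,\xi)$.

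We first check the hypothesis of Proposition \ref{P6}, following \cite{Gr,JZ}. Write $\omega_0=d\eta$ with $|\eta|\le C\jx$. For harmonic $\alpha$, the harmonic form $L\alpha$ is the $L^2$ limit of $D_\xi(\chi(|x|/T)\,\eta\wedge\alpha)$, so it vanishes. Harmonic forms therefore vanish in degrees $<n$, and by duality in degrees $>n$.

As in Lemma \ref{adapt}, choose a compactification $X$ of $Z$ itself which satisfies (a) and whose boundary $H=(H_\infty)_{\rm red}$ supports an ample divisor. Lemma \ref{gen} uses only (a); we take $\xi$ in the resulting open set as well. Choose effective divisors $A_j$ with support $H$ which span the $\Q$-divisors on $H$, and such that all $kH_\infty-A_j$ are ample for some $k$. For suitable metrics, their canonical sections $s_j$ give functions $t_j=-\log\|s_j\|^2\ge0$ for which $k\omega_{FS}-i\p\pb t_j$ extends to a K\"ahler form on $X$.

Choose a smooth function $G\ge0$ of $|x|^2$ which tends to infinity so slowly that $\int G|\alpha|^2<\infty$ on $\mathcal W$. We take its derivatives in $x$ bounded, and the first two small. For small $\delta>0$ put
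\[
\psi=G+\delta\sum e^{-\delta t_j},\qquad \omega'=\omega_0+i\p\pb\psi .
\]
The residues of the $\p t_j$ span those of $\Omega^1(\log H)$. Hence, with $C_1$ independent of $\delta$,
\begin{equation}\label{new}
C^{-1}\bigl(\omega_0+\jx^{-C_1\delta}\omega_{\log}\bigr)\le\omega'\le C(\omega_0+\omega_{\log}).
\end{equation}

Define $\psi_T$ by flattening $G$ above the level $T$, and by replacing $e^{-\delta t}$, for $t\ge T$, by a positive convex function that is eventually constant. The metrics $\omega_0+i\p\pb\psi_T$ are K\"ahler. They equal $\omega_0$ outside a compact set, and they converge locally to $\omega'$. By Proposition \ref{P6}, the harmonic projections $\alpha_T$ of $\alpha\in\mathcal W$ have the same norm as $\alpha$, and
\[
\int\min(G,T)|\alpha_T|^2\le\int\psi_T|\alpha_T|^2\le\int\psi_T|\alpha|^2\le C .
\]
So no mass escapes. In the limit, $\mathcal W$ embeds isometrically in the space of $\omega'$-harmonic forms.

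Construct $\mathbf v$ and $J$ as in Subsection \ref{S1}. By (\ref{new}), $\mathbf v$ is bounded for $\omega'$, and $|\pb\mathbf v|\le C\jx^{C_1\delta}$. For small $\delta$ this gives $|J|\le C\jx^{1/2}$. Pair $\gamma=D''J\gamma+JD''\gamma$ with $\jx^{-1}\gamma$ and absorb the derivative of the weight. We find
\[
\|\jx^{-1/2}\gamma\|\le C\|Q\gamma\|
\]
for $\gamma$ supported outside a large compact set.

Apply this to $\gamma=\chi\min(\jx,T)^k\alpha$, where $\alpha$ is $\omega'$-harmonic. Outside a fixed compact set $|Q\gamma|\le Ck\jx^{-1}|\gamma|$, and this term can be absorbed. So $\jx^k\alpha\in L^2$ for all $k$. By elliptic estimates, $\alpha$ decreases rapidly with all its derivatives. If it is the differential of a tempered current, integration by parts gives $\alpha=0$. Hence $\mathcal W$ injects into $H^n_{\rm dR}(Z,\xi)$. \qed

\end{document}
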